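\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{claim}[thr]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[thr]{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rig}{\operatorname{Rig}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Matrix rigidity depends quadratically on the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ divisible by six, we show that there is a rational $n\times n$ matrix whose rank can be reduced to $n/2$ by changing $n$ entries over $\mathbb{Q}(\sqrt2)$ but not by changing fewer than $n^2/12$ entries over $\mathbb{Q}$. A gap of this order is the largest possible, and it occurs for every proper algebraic extension of every field. The best previous gap, due to Babai and Kivva, was a factor of $3/2$. The same gadget shows that rigidity is NP-hard to approximate within $n^{1-\varepsilon}$ under randomized reductions.
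\end{abstract}

\maketitle

Let $A$ be a matrix over a field $\F$, and let $\K$ be an extension of $\F$. The \textit{rigidity} $\Rig(A,r,\K)$ is the smallest number of entries of $A$ that have to be replaced by elements of $\K$ to get a matrix of rank at most $r$. Clearly $\Rig(A,r,\K)\leqslant\Rig(A,r,\F)$. In 2021, Babai and Kivva~\cite{BK} found the first examples in which this inequality is strict. They separated the two sides by a factor of $3/2-o(1)$, which left the following question open.

\begin{problem}\label{prBK}
Is the ratio $\Rig(A,r,\F)/\Rig(A,r,\K)$ bounded? If not, how large can it be for an $n\times n$ matrix?
\end{problem}

Rigidity was introduced by Valiant~\cite{Val} as a route to lower bounds for linear circuits. The choice of the field became an issue when Dvir and Liu~\cite{DL} proved the non-rigidity of rational circulant matrices using changes from cyclotomic fields. Rigidity is also the objective function of $\ell_0$ low-rank approximation. Computing it over $\mathbb{R}$ is NP-hard even for $r=1$, see~\cite{GV}, and its parameterized complexity is studied in~\cite{Fom}. Cohen-Addad et al.~\cite{CA} give an approximation scheme for every fixed $r$. They also prove NP-hardness of approximation within $\Omega(\log n)$ when $r$ is a part of the input, which is the strongest such bound that we know of.

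\bigskip

This note settles Problem~\ref{prBK}. The ratio never exceeds $n$ (Claim~\ref{cupper}), and our first theorem shows that it can be of order $n$.

\begin{thr}\label{tgap}
Let $\theta\in\K$ be algebraic of degree $d\geqslant2$ over $\F$, and let $n=dm$. There is an $n\times n$ matrix $A$ over $\F$ such that $\Rig(A,n-m,\K)\leqslant n$ and

\noindent (1) if $\F$ is infinite, then $\Rig(A,n-3h,\F)\geqslant3h^2$ for all positive integers $h\leqslant n/3$;

\noindent (2) if $\F$ is finite and $m\geqslant21$, then $\Rig(A,n-m,\F)>\lfloor m/3\rfloor^3/(4n)$.

\noindent In both cases, $\Rig(A,n-m,\F)=\Omega(n^2)$ for a fixed $d$.
\end{thr}

The method also applies to the complexity of rigidity. By a \textit{system} we mean a finite set of polynomial equations with integer coefficients. Deciding if a system has a solution in $\K$ is NP-hard for every field $\K$. It is $\exists\mathbb{R}$-complete for $\K=\mathbb{R}$, and it is Hilbert's tenth problem over the rationals for $\K=\mathbb{Q}$.

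\begin{thr}\label{tapprox}
Fix $\varepsilon>0$ and a field $\K$ which is finite or has characteristic zero. There is a randomized polynomial time algorithm that transforms a system into an integer $r$ and an $n\times n$ matrix $A$ over $\K$ (over $\mathbb{Q}$, in characteristic zero) as follows. If the system has a solution in $\K$, then $\Rig(A,r,\K)\leqslant n$. Otherwise, $\Rig(A,r,\K)\geqslant n^{2-\varepsilon}$ with probability at least $2/3$.
\end{thr}

\begin{thr}\label{texact}
Let $\K$ have characteristic zero. Deciding if $\Rig(A,r,\K)\leqslant s$ for a rational matrix $A$ is equivalent, under deterministic polynomial time reductions, to deciding if a system has a solution in $\K$. This remains true for $r=3$.
\end{thr}

We follow the plan of Shitov's solution of the Cohen--Rothblum problem~\cite{ShCR}, developed further in~\cite{ShUn}. One takes a small matrix with variable entries whose rank drops only at an irrational point. A gadget then makes these entries adjustable and keeps the other entries fixed. Shitov's gadget relies on nonnegativity, so we need a new one: we conjugate by a generic matrix that commutes with the permitted changes. Generic matrices with irrational changes on the diagonal already appear in~\cite{BK}, and dimension counting in rigidity goes back to~\cite{Val}, see also~\cite{KLPS}.

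The matrices in Theorem~\ref{tgap} are not explicit. Also, we do not decide whether the validity of Valiant's criterion, which concerns target ranks of order $n/\log\log n$, can depend on the field. That would require extensions of unbounded degree: if $[\K:\F]=d$, an $\F$-linear projection $\K\to\F$ gives $\Rig(A,dr,\F)\leqslant\Rig(A,r,\K)$. For $d=2$, Theorem~\ref{tgap}(1) shows that the factor $2$ in the target rank cannot be lowered.

\bigskip

We begin with two facts of linear algebra. The first one gives the upper bound in Problem~\ref{prBK}.

\begin{claim}\label{cupper}
If $A$ is $n\times n$, then $\Rig(A,r,\F)\leqslant\Rig(A,r,\K)^2$ and $\Rig(A,r,\F)\leqslant n\Rig(A,r,\K)$.
\end{claim}

\begin{proof}
Any $s$ entries are covered by a submatrix $X$ with at most $s$ rows and at most $s$ columns. By Gaussian elimination,
$$\min_X\,\Rank\begin{pmatrix}X&B\\C&D\end{pmatrix}=\Rank\begin{pmatrix}C&D\end{pmatrix}+\Rank\begin{pmatrix}B\\D\end{pmatrix}-\Rank D$$
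over any field containing the entries of $B,C,D$. So $\Rig(A,r,\K)=s$ implies $\Rig(A,r,\F)\leqslant\min\{s^2,n^2\}\leqslant ns$.
\end{proof}

Let $h$ be a positive integer, and let $V,W$ be linear maps from a finite-dimensional $\K$-space $U$ to a common target space. We say that $u_1,\ldots,u_h\in U$ is a \textit{frame of type} $1$ if all $Vu_l$ are zero and the $h$ vectors $Wu_l$ are linearly independent. It is a \textit{frame of type} $2$ if the $2h$ vectors $Vu_l,Wu_l$ are linearly independent. The next claim is a version of a standard fact on locally linearly dependent operators~\cite{BS}.

\begin{claim}\label{cpencil}
If $U$ contains no frame, then $\Rank(W-cV)<3h$ for some $c\in\K$.
\end{claim}

\begin{proof}
Take a maximal family $u_1,\ldots,u_j$ for which all $Vu_l,Wu_l$ are independent, so $j<h$. Let $\overline V,\overline W$ be the maps $V,W$ taken modulo the span of these $2j$ vectors. By maximality, $\overline Vu$ and $\overline Wu$ are dependent for every $u$.

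If $\Rank\overline V\leqslant1$, then $\Rank V\leqslant2h-1$. The restriction of $W$ to $\ker V$ has rank less than $h$, so we can take $c=0$.

Now let $\Rank\overline V\geqslant2$, and write $\overline Wu=c(u)\overline Vu$ for $u\notin\ker\overline V$. If $\overline Vu$ and $\overline Vu'$ are independent, then $c(u)=c(u+u')=c(u')$. If they are dependent, we compare both with a third vector whose image is independent of them. So $c(u)$ is a constant $c$. The vectors outside $\ker\overline V$ span $U$, whence $\overline W=c\overline V$ and $\Rank(W-cV)\leqslant2j$.
\end{proof}

\bigskip

Next we describe the gadget. Let $M$ be an $n\times n$ matrix over $\F$. We split $\{1,\ldots,n\}$ into consecutive parts $N_0,N_1,\ldots,N_k$ of sizes $n_0,n_1,\ldots,n_k$. The part $N_0$ may be empty, in which case it is ignored, and $g$ denotes the number of non-empty parts. We set
$$D(x)=\diag(0\cdot I_{n_0},\,x_1I_{n_1},\ldots,x_kI_{n_k}),\qquad \mu(\K)=\min_{x\in\K^k}\Rank\bigl(M+D(x)\bigr).$$
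Given $n_i\times n_i$ matrices $T_i$, we define
$$T=\diag(T_0,T_1,\ldots,T_k),\qquad\widetilde T=\diag(I_{n_0},T_1,\ldots,T_k),\qquad A=TM\widetilde T^{-1},$$
where the last formula requires $T$ to be invertible. The diagonal changes $D(x)$ survive this transformation.

\begin{claim}\label{cyes}
If $T$ is an invertible matrix over $\F$, then $\Rig(A,\mu(\K),\K)\leqslant n$.
\end{claim}

\begin{proof}
We have $A+D(x)=T\bigl(M+D(x)\bigr)\widetilde T^{-1}$.
\end{proof}

We are going to see that, for a suitable $T$, no other sparse change does much better. For an $n\times n$ matrix $E$, let
$$Z=TM+E\widetilde T.$$
This matrix is defined for all $T$, and it equals $(A+E)\widetilde T$ if $T$ is invertible. For a set $J$ of part indices, a subscript $J$ means that we keep only the rows in these parts. For a vector $v$, we write $v_i$ for its restriction to $N_i$, and we put
$$W_iv=(Mv)_i,\qquad V_0v=0,\qquad V_iv=v_i\ \mbox{ for }i\geqslant1.$$

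Fix a positive integer $h$ and a number $s$. An \textit{obstruction} for $T$ over $\K$ consists of the following data, with all entries in $\K$:

\smallskip

\noindent (O1) a matrix $E$ with at most $s$ non-zero entries, a set $J$, and an index $i\in J$;

\noindent (O2) $3h$ vectors $y$ with $y^\top Z_J=0$ whose restrictions $y_i$ are linearly independent;

\noindent (O3) a frame in $\ker Z_J$, of type $\nu\in\{1,2\}$, for the maps $V_i,W_i$.

\begin{claim}\label{cno}
Assume that $T$ is invertible and has no obstruction over $\K$. Then $\Rank(A+E)>\mu(\K)-3hg$ for every matrix $E$ over $\K$ with at most $s$ non-zero entries.
\end{claim}

\begin{proof}
We start with the set $J$ of all parts. Suppose that, for some $i\in J$, the space $Y_i=\{y_i: y^\top Z_J=0\}$ has dimension less than $3h$. Then we remove $i$ from $J$, which decreases $\Rank Z_J$ by exactly $n_i-\dim Y_i$. We repeat this step while it is possible, and the final set $J$ satisfies
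\begin{equation}\label{eq1}
\Rank Z_J+\sum_{i\notin J}n_i\leqslant\Rank Z+(3h-1)(g-|J|).
\end{equation}

Now (O2) can be satisfied for every $i\in J$, so $U=\ker Z_J$ contains no frame for $V_i,W_i$. By Claim~\ref{cpencil}, there is $x_i\in\K$ such that $W_i+x_iV_i$ has rank at most $3h-1$ on $U$. We put $x_i=0$ for $i\notin J$. Since $(W_i+x_iV_i)v$ is the $i$th part of $(M+D(x))v$, the matrix $(M+D(x))_J$ has rank at most $(3h-1)|J|$ on $U$. The codimension of $U$ is $\Rank Z_J$, so
$$\mu(\K)\leqslant\Rank\bigl(M+D(x)\bigr)\leqslant\Rank Z_J+(3h-1)|J|+\sum_{i\notin J}n_i.$$
By~\eqref{eq1}, this is at most $\Rank Z+(3h-1)g$.
\end{proof}

It remains to show that obstructions are rare. In the next claim we fix $E$, $J$, $i$, $\nu$, and all $T_j$ with $j\neq i$. We call a matrix $T_i$ \textit{bad} if these data extend to an obstruction.

\begin{claim}\label{ccount}
Over an algebraically closed field, the set of bad matrices has dimension at most $n_i^2-3h^2$. Over a field with $q$ elements, they form at most a $4^hq^{-3h^2}$ fraction of all $n_i\times n_i$ matrices.
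\end{claim}

\begin{proof}
Consider the triples $(v,a,b)$ of vectors of lengths $n,n_i,n_i$. If $\nu=1$, we consider only those with $V_iv=0$ and $a=0$. Note that $\nu=2$ is impossible for $i=0$. Define
$$\Phi(v,a,b)=Z_Jv+\iota(b-T_iW_iv)+E_{J,i}(a-T_iV_iv),$$
where $\iota$ places a vector in the rows $N_i$, and $E_{J,i}$ consists of the columns $N_i$ of $E_J$. The matrix $T_i$ cancels out of this expression. So the space $\Gamma=\ker\Phi$ and its dimension $\gamma$ do not depend on $T_i$.

Let $\Psi$ be the linear map on $\Gamma$ that sends $(v,a,b)$ to $b-T_iW_iv$ if $\nu=1$, and to $(b-T_iW_iv,\,a-T_iV_iv)$ if $\nu=2$. Its target has dimension $\nu n_i$. If $y^\top Z_J=0$, then
$$y_i^\top(b-T_iW_iv)+y^\top E_{J,i}(a-T_iV_iv)=0$$
on $\Gamma$. For a bad $T_i$, the vectors in (O2) thus give $3h$ independent linear relations on the image of $\Psi$, and we get
\begin{equation}\label{eq2}
\dim\ker\Psi\geqslant\gamma-\nu n_i+3h.
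\end{equation}

Let us say that an $h$-tuple of elements of $\Gamma$ is \textit{free} if their $v$-components are a frame of type $\nu$. Let $\mathcal{X}$ be the set of pairs consisting of a free tuple and a matrix $T_i$ such that the tuple lies in $\ker\Psi$. For a fixed free tuple, this condition prescribes the values of $T_i$ on $\nu h$ independent vectors. Therefore $\dim\mathcal{X}\leqslant\delta$ in the algebraically closed case and $|\mathcal{X}|\leqslant q^\delta$ in the finite case, where
$$\delta=h\gamma+n_i^2-\nu hn_i.$$

If $T_i$ is bad, the map $u\mapsto(u,T_iV_iu,T_iW_iu)$ sends the frame in (O3) to a free tuple in $\ker\Psi$. So the free tuples form a non-empty open subset of $(\ker\Psi)^h$. By~\eqref{eq2}, the fiber of $\mathcal{X}$ over $T_i$ has dimension at least
$$h(\gamma-\nu n_i+3h)=\delta-(n_i^2-3h^2),$$
which proves the first assertion.

In the finite case, the freeness of this tuple is witnessed by a minor, which has degree at most two in each of its $h$ vector arguments. A non-zero polynomial function of degree at most two on a finite vector space is non-zero at a quarter of the points at least. We apply this to the arguments one at a time, and we see that at least a $4^{-h}$ fraction of the tuples in $(\ker\Psi)^h$ are free. So the fiber over a bad $T_i$ has at least $4^{-h}q^{\delta-n_i^2+3h^2}$ elements, and the second assertion follows.
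\end{proof}

We need three standard facts on the degree of an affine variety over an algebraically closed field, understood as the sum of the degrees of its irreducible components, see~\cite{He}. A variety defined by equations of degree at most three in $w$ variables has degree at most $3^w$. Taking the closure of a linear projection does not increase the degree. A proper subvariety of the affine space which has degree $\Delta$ lies in a hypersurface of degree at most $\Delta$.

\begin{claim}\label{cgeneric}
Let $s<3h^2$. There is a non-zero polynomial $f$ in the entries of $T_0,\ldots,T_k$, with coefficients in the algebraic closure of $\F$ and with $\deg f\leqslant2^{10n^2}$, which has the following property. If $T$ is a matrix over $\F$ and $f(T)\neq0$, then $T$ is invertible and has no obstruction over any extension of $\F$.
\end{claim}

\begin{proof}
By the Nullstellensatz, it suffices to consider obstructions over the algebraic closure. We can assume $3h\leqslant n$, since otherwise (O2) is impossible. Fix $J,i,\nu$ and a set of at most $s$ positions containing the support of $E$. There are at most $2^{n^2}4^n$ such choices.

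The pairs $(T,E)$ that extend to an obstruction form a constructible set. By Claim~\ref{ccount}, its dimension is at most $s+\sum_jn_j^2-3h^2<\sum_jn_j^2$. So the matrices $T$ in these pairs are not dense.

The tuples consisting of $T$, $E$, and the vectors in (O2), (O3) form an open subset of a variety defined by equations of degree at most three in at most $4n^2$ variables. The closure of this subset is a union of components of the variety. By the facts above, the corresponding matrices $T$ lie in a hypersurface of degree at most $81^{n^2}$. We define $f$ as the product of $\det T$ and the equations of all these hypersurfaces.
\end{proof}

\begin{claim}\label{cfinite}
Let $\F$ be finite, $h\geqslant\max\{7,g\}$, and $s=h^3/(4n)$. If $T_0,\ldots,T_k$ are independent uniformly random invertible matrices over $\F$, then $T$ has no obstruction over $\F$ with probability at least $3/4$.
\end{claim}

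\begin{proof}
Again we can assume $3h\leqslant n$. Let $q=|\F|$ and $\tau=4n/h$, so that $s=h^2/\tau$. The number of possible supports of $E$ is at most
$$(en^2/s)^s=(e\tau^3/16)^s\leqslant2^{\tau s}=2^{h^2},$$
so there are at most $q^{2h^2}$ matrices $E$. There are at most $4^g$ triples $(J,i,\nu)$. Uniformly random matrices $T_0,\ldots,T_k$ are all invertible with probability at least $4^{-g}$. By Claim~\ref{ccount}, the conditional probability of an obstruction is at most $4^{2g+h}q^{-h^2}\leqslant2^{6h-h^2}<1/4$.
\end{proof}

\bigskip

We can now present the matrices of Theorem~\ref{tgap}. Let $C$ be the companion matrix of the minimal polynomial of $\theta$ over $\F$. We apply the gadget to $M=C\otimes I_m$ with $k=1$ and $N_0=\varnothing$, so $g=1$. For instance, the matrix mentioned in the abstract is
$$A=T\begin{pmatrix}0&2I_m\\I_m&0\end{pmatrix}T^{-1}$$
with a sufficiently general rational $T$.

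\begin{proof}[Proof of Theorem~\ref{tgap}]
The matrix $C$ has the eigenvalue $\theta$ and has no eigenvalue in $\F$. So $\mu(\K)\leqslant n-m$ and $\mu(\F)=n$, and the upper bound follows from Claim~\ref{cyes}.

Let $\F$ be infinite. For every $h\leqslant n/3$, Claim~\ref{cgeneric} with $s=3h^2-1$ gives a non-zero polynomial. We choose $T$ over $\F$ at which none of these polynomials vanishes. By Claim~\ref{cno}, fewer than $3h^2$ changes over $\F$ leave the rank of $A$ above $n-3h$.

If $\F$ is finite, we take $T$ from Claim~\ref{cfinite} with $h=\lfloor m/3\rfloor$. By Claim~\ref{cno}, any $h^3/(4n)$ or fewer changes over $\F$ leave the rank above $n-3h\geqslant n-m$.
\end{proof}

\bigskip

To prove the remaining theorems, we replace the equation defining $\theta$ by an arbitrary system. A \textit{partial matrix} has some entries prescribed and the others unknown, and a \textit{completion} assigns values to the unknown entries independently. Encodings by completions of rank three are known, see~\cite{Pe,ShTe}. We include a short one to keep the note self-contained.

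\begin{claim}\label{cpartial}
Given a system, one can construct in polynomial time a square partial matrix $\mathcal{P}$ with prescribed entries in $\{0,\pm1\}$ such that, for every field $\K$, the system has a solution in $\K$ if and only if $\mathcal{P}$ has a completion of rank at most three over $\K$.
\end{claim}

\begin{proof}
After introducing auxiliary variables, we can assume that every equation has the form $a+b=c$, $ab=c$, or $a=1$, where $a,b,c$ are variables. We label rows and columns by vectors of length three. There are three \textit{anchor} rows and three \textit{anchor} columns, labeled by the unit vectors. For every variable $x$, there are four further columns
$$\alpha_x=(x,-1,0),\quad\beta_x=(x,0,-1),\quad\gamma_x=(x,-1,-1),\quad\delta_x=(0,x,-1).$$
The further rows are listed below, together with the columns in which we prescribe a zero.
$$\begin{array}{l|l|l}
\mbox{for every}&\mbox{row}&\mbox{zeros}\\\hline
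\mbox{variable }x&(1,x,0)&\alpha_x,\ \gamma_x\\
\mbox{variable }x&(1,0,x)&\beta_x,\ \gamma_x\\
\mbox{variable }x&(1,1,x)&\beta_x,\ \delta_x\\
\mbox{equation }a+b=c&(1,a,b)&\alpha_a,\ \beta_b,\ \gamma_c\\
\mbox{equation }ab=c&(1,a,c)&\alpha_a,\ \beta_c,\ \delta_b\\
\mbox{equation }a=1&(1,1,0)&\alpha_a
\end{array}$$
An entry in an anchor row or an anchor column is prescribed to be the scalar product of its two labels whenever this product is a constant. All other entries are unknown. We append zero rows or columns to make the matrix square.

For a solution of the system, the scalar products of the labels give a completion of rank three. Conversely, a completion of rank at most three has the unit matrix in the anchor block. So every entry is the scalar product of the anchor entries of its row and those of its column. These triples agree with the labels in all constant coordinates. The first three lines of the table force the coordinates marked $x$ in $\alpha_x,\beta_x,\gamma_x,\delta_x$ to be equal. The last three lines say that these common values solve the system.
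\end{proof}

From now on, $\mathcal{P}$ has size $p\times p$, and its unknown entries are at the positions $(a_1,b_1),\ldots,(a_k,b_k)$, where $k\geqslant1$. We write $\mathcal{P}(x)$ for the completion with values $x_1,\ldots,x_k$.

\begin{proof}[Proof of Theorem~\ref{tapprox}]
We have $\mathcal{P}(x)=\mathcal{P}(0)+P\diag(x)Q$, where the $l$th column of $P$ is the $a_l$th unit vector and the $l$th row of $Q$ is the $b_l$th unit vector. The matrix
$$H(x)=\begin{pmatrix}\diag(x)&-I_k&0\\I_k&0&-Q\\0&P&\mathcal{P}(0)\end{pmatrix}$$
has order $N=2k+p$. Its kernel consists of the vectors $(Qv,\diag(x)Qv,v)$ with $\mathcal{P}(x)v=0$, so $\Rank H(x)=2k+\Rank\mathcal{P}(x)$.

Let $m=N^\kappa$, where the integer $\kappa$ is large and depends only on $\varepsilon$. We set
$$M=H(0)\otimes I_m,\quad n=Nm,\quad r=(2k+3)m,\quad h=\left\lfloor\frac{m}{3N}\right\rfloor,\quad s=\frac{h^3}{4n}.$$
The parts $N_1,\ldots,N_k$ are the first $k$ blocks of $m$ indices, and $N_0$ contains the other indices (we reorder so that it comes first). Then $M+D(x)=H(x)\otimes I_m$. By Claim~\ref{cpartial}, we have $\mu(\K)\leqslant r$ if the system has a solution in $\K$, and $\mu(\K)\geqslant r+m$ otherwise.

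In characteristic zero, we draw the entries of the $T_i$ independently and uniformly from $\{1,\ldots,2^{10n^2+2}\}$. Since $s<3h^2$, Claim~\ref{cgeneric} and the Schwartz--Zippel lemma show that $T$ is invertible and has no obstruction over $\K$ with probability at least $3/4$. If $\K$ is finite, we draw $T$ as in Claim~\ref{cfinite} by rejection sampling, which fails with negligible probability. Whenever we do not obtain an invertible matrix, we take $T=I_n$. The output is $r$ and $A=TM\widetilde T^{-1}$.

If the system has a solution, then $\Rig(A,r,\K)\leqslant n$ by Claim~\ref{cyes}. Suppose that it has none and that $T$ has no obstruction. Since $3hg\leqslant3hN\leqslant m$, Claim~\ref{cno} shows that at most $s$ changes leave the rank above $r$. Finally, $h\geqslant m/(6N)$ and $n=N^{\kappa+1}$, so
$$\Rig(A,r,\K)>s\geqslant\frac{n^2}{864N^6}\geqslant n^{2-\varepsilon}$$
for a large enough $\kappa$.
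\end{proof}

For the exact problem, a simpler and explicit gadget is sufficient.

\begin{proof}[Proof of Theorem~\ref{texact}]
We can assume that $r$ and $s$ do not exceed the number of entries of $A$. Let $X,Y$ be matrices of variables with inner dimension $r$. Then $\Rig(A,r,\K)\leqslant s$ if and only if the equations
$$(A-XY)_{ij}(1-z_{ij})=0,\qquad z_{ij}^2=z_{ij},\qquad\sum_{i,j}z_{ij}=s$$
have a solution in $\K$. Clearing the denominators gives one of the reductions.

For the other one, let $t=(6k)^4$. We obtain $A$ from $\mathcal{P}$ by replacing every entry with a $t\times t$ block. A prescribed entry becomes a constant block with the same value. An unknown entry becomes the Cauchy matrix $\left(\frac{1}{i+j}\right)$, all of whose minors are non-zero. By Claim~\ref{cpartial}, it suffices to show that $\Rig(A,3,\K)\leqslant kt^2$ if and only if $\mathcal{P}$ has a completion of rank at most three over $\K$.

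Given such a completion, we replace the $k$ Cauchy blocks by the corresponding constant blocks. Conversely, let $B$ have rank at most three and differ from $A$ in at most $kt^2$ entries. The unchanged entries of a Cauchy block contain no $4\times4$ submatrix. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, their number is at most $3^{1/4}t^{7/4}+3t\leqslant5t^{7/4}$. So at most $5kt^{7/4}$ entries are changed in the constant blocks.

Choose a uniformly random row in every block row and a uniformly random column in every block column. The expected number of changed entries of constant blocks in the chosen submatrix is at most $5kt^{-1/4}<1$. Hence some $p\times p$ submatrix of $B$ is a completion of $\mathcal{P}$, and its rank is at most three.
\end{proof}

\end{document}
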